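\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Cs}{\ensuremath{\mathrm{C}^\ast}}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calO}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bq}{/\!\!/}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
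\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Embeddings of $\calZ$ into simple nuclear \Cs-algebras]{Unital embeddings of the Jiang--Su algebra into simple nuclear \Cs-algebras are not unique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L05, 46L35, 46L80, 55R40}
\keywords{Jiang--Su algebra, AH algebra, strict comparison, Chern classes, Cuntz algebras}

\begin{abstract}
We construct a simple, separable, unital AH algebra with stable rank one and a unique tracial state that admits continuum many unital embeddings of the Jiang--Su algebra $\calZ$, no two of them approximately unitarily equivalent. This strengthens a recent counterexample of Pagliero, whose target is the universal free product $\calZ\ast_{\C}\calZ$. We also prove that $\C$, $\calO_2$ and $\calO_\infty$ are the only separable unital \Cs-algebras whose unital embeddings into arbitrary \Cs-algebras are unique.
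\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study how many unital embeddings the Jiang--Su algebra $\calZ$ \cite{JS99} can have into a unital \Cs-algebra, up to approximate unitary equivalence. There is only one when the target is $\calZ$-stable \cite{DW09}. By a theorem of Robert \cite[Proposition~6.3.1]{Rob12}, the same holds when the target is simple and non-elementary, with stable rank one, a unique $2$-quasitracial state, and strict comparison. Schafhauser, Tikuisis and White asked whether there can ever be more than one \cite[Problem~LXIII]{STW25}. Pagliero \cite{Pag26} recently showed that there can: the two canonical copies of $\calZ$ in the universal unital free product $\calZ\ast_{\C}\calZ$ are inequivalent.

That target is not simple, and it is far from the algebras covered by the uniqueness theorems. We show that uniqueness already fails for a nuclear target that satisfies all of Robert's hypotheses except strict comparison.

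\begin{introthm}\label{thm:A}
There exists a simple, separable, unital AH algebra $B$, with stable rank one and a unique tracial state, that has the following properties.
\begin{enumerate}
\item There are continuum many unital embeddings $\calZ\to B$ that induce pairwise distinct maps on the Cuntz semigroup. In particular, no two of them are approximately unitarily equivalent.
\item There are unital embeddings $\varphi_1,\varphi_2,\ldots\colon\calZ\to B$ such that
\[
\|u\varphi_i(h)u^*-\varphi_j(h)\|=\max\spec(h)-\min\spec(h)
\]
for all $i\neq j$, all self-adjoint $h\in\calZ$, and all $u\in\U(B)$.
\end{enumerate}
\end{introthm}

Both statements are optimal. Since $B$ is separable, there are only continuum many embeddings, and no uncountable family can satisfy (ii). Moreover, the right-hand side in (ii) is an upper bound for any pair of unital $\ast$-homomorphisms. The corresponding identity in $\calZ\ast_{\C}\calZ$, which is \cite[Theorem~3.5]{Pag26} for the domain $\calZ$, follows from (ii) by the universal property. In Theorem~\ref{thm:embeddings} we obtain the same conclusions for every infinite-dimensional unital subalgebra of $M_{p^\infty}$, where $p$ is prime.

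As in \cite{Pag26}, the source of non-uniqueness is $p$-torsion in the topology of quotients of unitary groups. To reach a simple limit we combine the coordinate projections of Villadsen's first construction \cite{Vil98} with the twisted point evaluations of his second \cite{Vil99}. Recent applications of these constructions to other non-stable phenomena can be found in \cite{CT26,Tom26}. The difficulty here is that $\calZ$ does not embed into any homogeneous building block, and characteristic classes may even prevent it from embedding unitally into the limit \cite{DHTW09}. We therefore build the embeddings together with the inductive system, by repeatedly dividing vector bundles into $p$ isomorphic summands. Each division kills some of the Chern classes that carry the obstruction. The key observation, Proposition~\ref{prop:obstruction}, is that with coefficients in $\Fp$ the loss caused by a division over $X^m$ is bounded independently of $m$, while the obstruction grows linearly in $m$.

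In the second part of the article we let the domain vary. Pagliero proved non-uniqueness for every unital \Cs-algebra $A\not\cong\C$ that embeds unitally into an ultraproduct of matrix algebras of prime power size \cite[Theorem~3.5]{Pag26}, and contrasted this with uniqueness for the Cuntz algebra $\calO_\infty$. We determine all separable domains for which uniqueness holds. No nuclearity, approximation property or UCT is assumed.

\begin{introthm}\label{thm:B}
For a separable unital \Cs-algebra $A$, the following are equivalent.
\begin{enumerate}
\item The two canonical embeddings of $A$ into $A\ast_{\C}A$ are approximately unitarily equivalent.
\item Any two unital $\ast$-homomorphisms from $A$ into a unital \Cs-algebra are approximately unitarily equivalent.
\item Any two unital $\ast$-homomorphisms from $A$ into a unital \Cs-algebra are asymptotically unitarily equivalent.
\item $A$ is isomorphic to $\C$, $\calO_2$ or $\calO_\infty$.
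\end{enumerate}
\end{introthm}

The implication (iv)$\Rightarrow$(iii) is contained in Gabe's work \cite{Gab24}. Our contribution is (i)$\Rightarrow$(iv).

The obstruction behind Theorem~\ref{thm:A} is visible in the order on $K_0(B)$. We do not know whether the target can be chosen with weakly unperforated $K_0$-group, or with real rank zero.

\subsection*{Statement on the use of AI}
This article, including its proofs, was produced by an AI system.

\section{Preliminaries}

We fix a prime $p$ for the whole article. Cohomology and Chern classes are taken with coefficients in $\Fp$, and unital \Cs-algebras are nonzero.

\subsection{Cuntz comparison}
For positive elements $a,b$ of a \Cs-algebra, we write $a\precsim b$ if $a=\lim_n x_n^*bx_n$ for some sequence $(x_n)_n$. On projections this is Murray--von Neumann subequivalence. If $\|a-b\|<\varepsilon$, then $(a-\varepsilon)_+\precsim b$ by \cite[Lemma~2.2]{KR02}. Approximately unitarily equivalent $\ast$-homomorphisms induce the same map on the Cuntz semigroup.

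We write $\tr$ for the normalised trace of a matrix or UHF algebra, and put $d_{\tr}(a)=\lim_n\tr(a^{1/n})$. UHF algebras have strict comparison, that is, $d_{\tr}(a)<d_{\tr}(b)$ implies $a\precsim b$.

\subsection{The defect of a $K$-theory class}
Let $X$ be a closed connected manifold. Vector bundles are complex and Hermitian, and $\theta_r$ denotes the trivial bundle of rank $r$. For a nonzero bundle $P$ over $X$, let $\End(P)$ be the \Cs-algebra of its continuous endomorphisms. We identify $K_0(\End(P))$ with $K^0(X)$ by sending a projection to its range.

\begin{definition}
The \emph{top Chern class} of $\xi\in K^0(X)$ is the class $c_j(\xi)\in H^{2j}(X)$, where $j\geq0$ is maximal subject to $c_j(\xi)\neq0$. With this $j$, the \emph{defect} of $\xi$ is
\[
\dfc(\xi)=j-\rk(\xi).
\]
\end{definition}

The following properties are immediate from the Whitney and K\"unneth formulas.
\begin{enumerate}[label=(D\arabic*)]
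\item The class of a vector bundle has defect at most $0$. A class of negative rank has positive defect.
\item One has $\dfc(\xi+\eta)\leq\dfc(\xi)+\dfc(\eta)$, and pulling back does not increase the defect.
\item On a product $X_1\times X_2$, one has $\dfc(\pr_1^*\xi+\pr_2^*\eta)=\dfc(\xi)+\dfc(\eta)$. In particular, $\dfc(\xi+n[\theta_1])=\dfc(\xi)-n$ for $n\in\mathbb Z$.
\item If $L$ is the tautological line bundle over $\CP^M$, then $\dfc(n[L])\geq0$ for all integers $n\leq M$.
\end{enumerate}

\subsection{Biquotients}
Our base spaces come from a class in which the relations between Chern classes are known exactly.

\begin{definition}
Let $G$ and $H$ be finite products of unitary groups, and let $\alpha,\beta\colon H\to G$ be continuous homomorphisms such that the action $h\cdot g=\alpha(h)g\beta(h)^{-1}$ of $H$ on $G$ is free. We call the orbit space $X=G\bq H$, together with this presentation, an \emph{admissible space}. It is a closed connected manifold.

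Let $\chi\colon X\to BH$ classify the principal bundle $G\to X$, and put
\[
R(X)=\chi^*H^*(BH)\subseteq H^*(X).
\]
A vector bundle over $X$ is \emph{standard} if it is isomorphic to the bundle associated with a unitary representation of $H$. A class in $K^0(X)$ is \emph{standard} if it is a difference of classes of standard bundles.
\end{definition}

The ring $R(X)$ is finite-dimensional and concentrated in even degrees, and it contains the Chern classes of all standard classes. A point is admissible. So is $\CP^M=\U(M+1)/(\U(1)\times\U(M))$, and its tautological line bundle is standard. A product of admissible spaces is admissible, the coordinate projections pull standard bundles back to standard bundles, and $R(X_1\times X_2)=R(X_1)\otimes R(X_2)$.

We use the following case of Munkholm's collapse theorem.

\begin{theorem}[{\cite{Mun74}}]\label{thm:Munkholm}
Let $Z_1\to Z_0\leftarrow Z_2$ be maps of simply connected spaces whose cohomology rings are polynomial on finitely many generators of even degree, and let $Z$ be the homotopy pullback. Then the Eilenberg--Moore spectral sequence
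\[
\Tor_{H^*(Z_0)}(H^*(Z_1),H^*(Z_2))\Longrightarrow H^*(Z)
\]
collapses at $E_2$. In particular, its edge homomorphism, the natural ring map
\[
H^*(Z_1)\otimes_{H^*(Z_0)}H^*(Z_2)\longrightarrow H^*(Z),
\]
is injective.
\end{theorem}

For $p=2$, Munkholm also requires the $\cup_1$-squares of the generators to vanish. This is automatic here, since these squares have odd degree. The application to biquotients is well known; see \cite{Sin93}.

\begin{corollary}\label{cor:relations}
For an admissible space $X=G\bq H$, the kernel of $\chi^*$ is the ideal generated by the elements $\alpha^*c-\beta^*c$, where $c$ runs through a set of generators of $H^*(BG)$.
\end{corollary}

\begin{proof}
As a $G\times G$-space, $G$ is the quotient of $G\times G$ by its diagonal. Hence $X\simeq EH\times_HG$ is the homotopy pullback of
\[
BH\xrightarrow{(B\alpha,B\beta)}BG\times BG\xleftarrow{\ \Delta\ }BG.
\]
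The tensor product in Theorem~\ref{thm:Munkholm} is then the quotient of $H^*(BH)$ by the stated ideal, and the edge homomorphism is induced by $\chi^*$.
\end{proof}

\section{The obstruction}\label{sec:obstruction}

We begin with the universal way of dividing a bundle by $p$.

\begin{lemma}\label{lem:division}
Let $X$ be admissible, and let $E$ be a standard bundle of rank $pk$ over $X$, where $k\geq1$. Let $I\subseteq R(X)$ be the ideal generated by the classes $c_j(E)$ with $p\nmid j$. Then there exist an admissible space $Y$, a continuous surjection $\pi\colon Y\to X$, and a standard bundle $W$ of rank $k$ over $Y$, such that:
\begin{enumerate}
\item $\pi$ pulls standard bundles back to standard bundles, and $\pi^*E\cong W^{\oplus p}$;
\item $\pi^*(w)\,c_k(W)^e\neq0$ for all $w\in R(X)\setminus I$ and $0\leq e\leq p-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=G\bq H$, and let $E$ be associated with $\rho\colon H\to\U(pk)$. Let $H\times\U(k)$ act on $G\times\U(pk)$ by
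\[
(h,u)\cdot(g,v)=\bigl(h\cdot g,\ \rho(h)\,v\,(u^{\oplus p})^{-1}\bigr).
\]
If $(h,u)$ fixes a point, then $h=1$, and therefore $u=1$. So the orbit space $Y$ is admissible. Let $\pi$ be induced by $(g,v)\mapsto g$, and let $W$ be associated with the defining representation of $\U(k)$. The pullback of the bundle associated with a representation of $H$ is associated with the same representation, viewed on $H\times\U(k)$. The formula $[(g,v),\zeta]\mapsto[(g,v),v\zeta]$ defines an isomorphism $W^{\oplus p}\to\pi^*E$. This proves (i).

We have $H^*(B(H\times\U(k)))=H^*(BH)[w_1,\dots,w_k]$, where $w_i$ maps to $c_i(W)$. The total Chern class of the representation $u\mapsto u^{\oplus p}$ is
\[
(1+w_1+\dots+w_k)^p=1+w_1^p+\dots+w_k^p.
\]
Applying Corollary~\ref{cor:relations} to $X$ and to $Y$, we obtain
\[
R(Y)\cong\frac{(R(X)/I)[w_1,\dots,w_k]}{\bigl(w_i^p-c_{pi}(E):1\leq i\leq k\bigr)}.
\]
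This is a free $R(X)/I$-module, with basis the monomials $w_1^{e_1}\cdots w_k^{e_k}$ for $0\leq e_i\leq p-1$. Hence (ii) holds.
\end{proof}

\begin{notation}
For a bundle $V$ over $X$ and a class $\xi\in K^0(X)$, we define on $X^m$
\[
V^{(m)}=\bigoplus_{i=1}^m\pr_i^*V,\qquad \xi^{(m)}=\sum_{i=1}^m\pr_i^*\xi.
\]
\end{notation}

By (D3), $\dfc(\xi^{(m)})=m\dfc(\xi)$. The next result shows that dividing $V^{(m)}$ by $p$ lowers this by at most a constant. It also shows that up to $p-1$ copies of the new summand can be added at no further cost.

\begin{proposition}\label{prop:obstruction}
For every admissible space $X$ there is an integer $\kappa\geq1$ with the following property. Let $V$ be a nonzero standard bundle over $X$, let $m>\kappa$ be a multiple of $p$, and let $\pi\colon Y\to X^m$ and $W$ be obtained by applying Lemma~\ref{lem:division} to $V^{(m)}$. Then
\[
\dfc\bigl(\pi^*\xi^{(m)}+e[W]\bigr)\geq(m-\kappa)\dfc(\xi)-\kappa\dfc(-\xi)
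\]
for every standard class $\xi\in K^0(X)$ and every $0\leq e\leq p-1$.
\end{proposition}

\begin{proof}
Put $R=R(X)$. Choose $d\geq1$ such that $R$ vanishes in degrees above $2d$, choose a power $Q$ of $p$ with $Q>d$, and set $\kappa=dQ$. Let $I\subseteq R^{\otimes m}$ be the ideal generated by the classes $c_j(V^{(m)})$ with $p\nmid j$.

We first find an element that annihilates $I$. The polynomial $f=\sum_jc_j(V)t^j$ is invertible in $R[t]$, because $f-1$ is nilpotent. By homogeneity we may write
\[
\frac{tf'}{f}=\sum_{j=1}^ds_jt^j,
\]
where $s_j\in R$ has degree $2j$. Put $S_j=\sum_{i=1}^m\pr_i^*s_j$ and $F=\prod_{i=1}^m\pr_i^*f$. The Leibniz rule gives
\[
\sum_j j\,c_j(V^{(m)})\,t^j=tF'=F\sum_{j=1}^dS_jt^j,
\]
and thus $I\subseteq(S_1,\dots,S_d)$. Since we are in characteristic $p$,
\[
S_j^Q=\sum_{i=1}^m\pr_i^*(s_j^Q)=0.
\]
Among the nonzero monomials $S_1^{n_1}\cdots S_d^{n_d}$, including the monomial $1$, choose one for which $n_1+\dots+n_d$ is maximal, and call it $z$. Then $n_1+\dots+n_d\leq\kappa$, and $zS_j=0$ for all $j$. In particular, $zI=0$.

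Fix a homogeneous basis of $R$ containing $1$, and expand $z$ in the resulting basis of $R^{\otimes m}$. Every basis tensor that occurs has at most $\kappa$ factors different from $1$. Pick one that occurs, and a set $J\subseteq\{1,\dots,m\}$ with $|J|=\kappa$ that contains the positions of these factors. Identify $R^{\otimes m}$ with $R^{\otimes J}\otimes R^{\otimes J^c}$. Then
\[
z=z_0\otimes1+z_1,
\]
where $z_0\neq0$ and $z_1$ is a sum of terms of positive degree in the second factor. If $w\in R^{\otimes J^c}$ is nonzero and homogeneous, the component of $z(1\otimes w)$ of degree $\deg w$ in the second factor is $z_0\otimes w\neq0$. As $zI=0$, we conclude that
\begin{equation}\label{eq:survival}
1\otimes w\notin I\qquad\text{for all nonzero homogeneous }w\in R^{\otimes J^c}.
\end{equation}

Now let $\xi$ be standard, and put $\eta=\sum_{i\notin J}\pr_i^*\xi$. By (D3), $\dfc(\eta)=(m-\kappa)\dfc(\xi)$, and the top Chern class of $\eta$ has the form $1\otimes w$ with $w$ as in \eqref{eq:survival}. Let $k=\rk W$. By Lemma~\ref{lem:division}(ii), the class $\pi^*(1\otimes w)\,c_k(W)^e$ is nonzero, so it is the top Chern class of $\pi^*\eta+e[W]$. Using (D2), we get
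\[
(m-\kappa)\dfc(\xi)=\dfc\bigl(\pi^*\eta+e[W]\bigr)\leq\dfc\bigl(\pi^*\xi^{(m)}+e[W]\bigr)+\kappa\dfc(-\xi).\qedhere
\]
\end{proof}

\section{Embeddings of $\calZ$ into a simple AH algebra}\label{sec:AH}

For a self-adjoint $a\in\End(P)$, let $\osc(a)$ be the diameter of the set $\{\tr a(x):x\in X\}$. We call a projection in $\End(P)$ \emph{standard} if its range is a standard bundle.

The following lemma provides the connecting maps. The idea of obtaining stable rank one from point evaluations and nilpotent elements comes from \cite{Vil98,EHT09}.

\begin{lemma}\label{lem:step}
Let $X$ be admissible, let $P$ be a standard bundle of rank $N\geq1$ over $X$, and let $q\in\End(P)$ be a nonzero standard projection. Let $F\subseteq X$ be finite and nonempty, and let $\Xi\subseteq K^0(X)$ be a finite set of standard classes of positive defect and of rank at most $N$.

Then there exist an admissible space $X'$, a standard bundle $P'$ over $X'$, a continuous surjection $\lambda\colon X'\to X$, a unital embedding $\gamma\colon\End(P)\to\End(P')$ that maps standard projections to standard projections, and a standard projection $q'\in\End(P')$, such that:
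\begin{enumerate}
\item there are matrix units $(e_{ij})_{i,j=1}^p$ in $\End(P')$ with $e_{11}=q'$ and $\sum_ie_{ii}=\gamma(q)$;
\item $\gamma_*(\xi)$ and $\gamma_*(\xi)+(p-1)[q']$ have positive defect for all $\xi\in\Xi$;
\item for all $a\in\End(P)$, $y\in X'$ and $x\in F$, both $a(\lambda(y))$ and $a(x)$ occur as direct summands of $\gamma(a)(y)$;
\item $\osc(\gamma(a))\leq\frac12\osc(a)$ for all self-adjoint $a\in\End(P)$;
\item if $a(x)$ is singular for some $x\in F$, then $\gamma(a)$ is a limit of invertible elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the range of $q$, and put $r=\rk V$. Choose $x_0\in X$, and a multiple $s$ of $p$ such that $P$ is isomorphic to a subbundle of $\theta_s$. Put $\ell=s|F|$. Let $\kappa$ be as in Proposition~\ref{prop:obstruction}. Since the classes in $\Xi$ have positive defect, there is a multiple $m>\kappa$ of $p$ such that
\begin{equation}\label{eq:m}
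(m-\kappa)\dfc(\xi)-\kappa\dfc(-\xi)>2\ell N\qquad\text{for all }\xi\in\Xi.
\end{equation}
Apply Lemma~\ref{lem:division} to $V^{(m)}$ to obtain $\pi\colon Y\to X^m$ and $W$, and set
\[
X'=Y\times(\CP^{2pN})^m.
\]
Let $\Lambda=L^{(m)}$ be the sum of the $m$ tautological line bundles. We regard $W$ and $\Lambda$ as bundles over $X'$. Let $\lambda_1,\dots,\lambda_m\colon X'\to X$ be the coordinates of the surjection $X'\to Y\to X^m$, and put $\lambda=\lambda_1$.

For a bundle $E$ over $X$, define
\[
\Gamma(E)=\bigoplus_{i=1}^m\lambda_i^*E\ \oplus\ \bigl(E_{x_0}\otimes\Lambda^{\oplus p}\bigr)\ \oplus\ \bigoplus_{x\in F}\bigl(E_x\otimes\theta_s\bigr).
\]
This bundle is standard whenever $E$ is. Put $P'=\Gamma(P)$, and define
\[
\gamma(a)=\bigoplus_{i=1}^m\lambda_i^*a\ \oplus\ \bigl(a(x_0)\otimes1\bigr)\ \oplus\ \bigoplus_{x\in F}\bigl(a(x)\otimes1\bigr).
\]
Then $\gamma$ is a unital embedding, and it maps a projection with range $E$ to one with range $\Gamma(E)$. Property (iii) is clear. Property (iv) holds because the first $m$ summands make up less than half of the rank of $P'$, and the other summands have constant trace.

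For (i), consider the standard bundle $V'=W\oplus\Lambda^{\oplus r}\oplus\theta_{\ell r/p}$. Then $\Gamma(V)\cong(V')^{\oplus p}$, and we let $q'$ be the projection onto the first copy of $V'$.

For (ii), let $\xi\in\Xi$ have rank $n\leq N$, and let $e\in\{0,p-1\}$. Then
\[
\gamma_*(\xi)+e[q']=\bigl(\pi^*\xi^{(m)}+e[W]\bigr)+(pn+er)[\Lambda]+\ell\Bigl(n+\frac{er}{p}\Bigr)[\theta_1].
\]
By (D3), the defects of the three terms add up. The first has defect greater than $2\ell N$, by Proposition~\ref{prop:obstruction} and \eqref{eq:m}. The second has nonnegative defect by (D3) and (D4), since $pn+er\leq2pN$. The third has defect at least $-2\ell N$. This proves (ii).

For (v), suppose that $a(x)$ is singular for some $x\in F$. The summands of $\gamma(a)$ given by point evaluations are images of matrices, so they are limits of invertibles. After multiplication by an invertible matrix, $a(x)$ becomes a projection different from $1$, and $a(x)\otimes1$ then splits off the zero operator on a copy of $\theta_s$. It therefore suffices to show that every element
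\[
b=b_1\oplus\dots\oplus b_m\oplus0\in\End(\lambda_1^*P\oplus\dots\oplus\lambda_m^*P\oplus\theta_s)
\]
is a limit of invertibles. Choose isometric bundle maps $v_i\colon\lambda_i^*P\to\theta_s$. In $\End(\lambda_i^*P\oplus\theta_s)$ we have $b_i\oplus0=(b_iv_i^*)v_i$, and both factors have square zero. Hence $b_i\oplus0$ is a limit of invertibles, and so is
\[
\tilde b_i=1\oplus\dots\oplus1\oplus b_i\oplus1\oplus\dots\oplus1\oplus0.
\]
Since $b=\tilde b_1\cdots\tilde b_m$, the proof is complete.
\end{proof}

\begin{notation}
Let $T$ be the tree of finite words in the alphabet $\N$, including the empty word $\varnothing$. We write $\sigma\wedge\tau$ for the longest common prefix of $\sigma,\tau\in T$, and $\sigma^-$ for a nonempty word $\sigma$ with its last letter removed. For $\mu\in\N^{\N}$, we denote by $\mu|n$ its prefix of length $n$.
\end{notation}

\begin{theorem}\label{thm:tree}
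There exist a simple, separable, unital AH algebra $B$, with stable rank one and a unique tracial state, and projections $(q_\sigma)_{\sigma\in T}$ in $B$ with $q_\varnothing=1$, such that:
\begin{enumerate}
\item for every $\sigma\neq\varnothing$, there are matrix units $(e^\sigma_{ij})_{i,j=1}^p$ in $B$ with $e^\sigma_{11}=q_\sigma$ and $\sum_ie^\sigma_{ii}=q_{\sigma^-}$;
\item for all $\sigma,\tau\in T$, the class
\[
\xi_{\sigma,\tau}=[q_{\sigma\wedge\tau}]-[q_\sigma]-[q_\tau]
\]
is not in the positive cone of $K_0(B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Enumerate $T$ as $\sigma_0=\varnothing,\sigma_1,\sigma_2,\dots$, so that every word appears after its proper prefixes. Put $T_n=\{\sigma_0,\dots,\sigma_n\}$. We construct admissible spaces $X_n$, standard bundles $P_n$, surjections $X_{n+1}\to X_n$, and unital embeddings $\gamma_n$ of $B_n=\End(P_n)$ into $B_{n+1}$. We also construct nonzero standard projections $q_\sigma\in B_n$ for $\sigma\in T_n$, which we identify with their images at later stages, such that
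\begin{equation}\label{eq:induction}
\dfc(\xi_{\sigma,\tau})>0\quad\text{in }K^0(X_n)\qquad\text{for all }\sigma,\tau\in T_n.
\end{equation}
We fix a metric on each $X_n$ when it is constructed.

Let $X_0$ be a point, $P_0=\theta_1$ and $q_\varnothing=1$. Then $\xi_{\varnothing,\varnothing}$ has negative rank, so \eqref{eq:induction} holds by (D1).

Suppose that stage $n$ has been constructed, and put $\sigma=\sigma_{n+1}$. Choose a finite set $F_n\subseteq X_n$ whose image in $X_k$ is $2^{-n}$-dense for every $k\leq n$. Apply Lemma~\ref{lem:step} to $X_n$, $P_n$, the projection $q_{\sigma^-}$, the set $F_n$, and $\Xi=\{\xi_{\tau,\tau'}:\tau,\tau'\in T_n\}$. This gives $X_{n+1}$, $P_{n+1}$, the surjection $X_{n+1}\to X_n$, the embedding $\gamma_n$, and $q_\sigma:=q'$.

We check \eqref{eq:induction} at stage $n+1$. For two words in $T_n$, it follows from Lemma~\ref{lem:step}(ii). The class $\xi_{\sigma,\sigma}=-[q_\sigma]$ has negative rank. If $\tau\in T_n$, then $\sigma$ is not a prefix of $\tau$, and so $\sigma\wedge\tau=\sigma^-\wedge\tau$. Since $[q_{\sigma^-}]=p[q_\sigma]$, we get
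\[
\xi_{\sigma,\tau}=(\gamma_n)_*(\xi_{\sigma^-,\tau})+(p-1)[q_\sigma].
\]
This has positive defect, again by Lemma~\ref{lem:step}(ii), and the induction is complete.

Let $B=\varinjlim(B_n,\gamma_n)$. This is a separable unital AH algebra, and (i) holds by Lemma~\ref{lem:step}(i). If $\xi_{\sigma,\tau}$ were positive in $K_0(B)$, it would be the class of a vector bundle over $X_n$ for all large $n$. This contradicts \eqref{eq:induction} and (D1), so (ii) holds.

For $a\in B_k$ and $n\geq k$, write $a_n$ for the image of $a$ in $B_n$. By Lemma~\ref{lem:step}(iii) and the choice of the sets $F_n$, the following holds for every nonempty open set $U\subseteq X_k$ and all large $n$:
\begin{equation}\label{eq:dense}
a(x')\text{ is a direct summand of }a_n(x)\text{ for some }x\in F_n\text{ and }x'\in U.
\end{equation}

\emph{Simplicity.} If $a\neq0$, then \eqref{eq:dense} gives $n$ and $x\in F_n$ with $a_n(x)\neq0$. By Lemma~\ref{lem:step}(iii), $a_{n+1}$ vanishes nowhere, so it is full in $B_{n+1}$. Every nonzero ideal of $B$ meets some $B_k$ nontrivially, and hence $B$ is simple.

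\emph{Stable rank one.} Let $a\in B_k$ be non-invertible, and let $\varepsilon>0$. The set of points at which $a$ has a singular value below $\varepsilon$ is open and nonempty. By \eqref{eq:dense}, there are $n$ and $x\in F_n$ such that $a_n(x)$ has a singular value below $\varepsilon$. Hence there is $b\in B_n$ with $\|a_n-b\|<\varepsilon$ and $b(x)$ singular. By Lemma~\ref{lem:step}(v), $b$ is a limit of invertibles in $B$. So the invertibles are dense in $B$.

\emph{Traces.} Each $B_n$ has a tracial state, and therefore so does $B$. Every tracial state on $B_n$ is obtained by integrating the normalised fibre traces against a probability measure on $X_n$. Thus any two tracial states on $B$ differ at a self-adjoint $a\in B_k$ by at most $\osc(a_n)$, for every $n\geq k$. By Lemma~\ref{lem:step}(iv), this tends to zero.
\end{proof}

Every infinite branch of $T$ now gives an embedding of $M_{p^\infty}$.

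\begin{theorem}\label{thm:embeddings}
Let $B$ be as in Theorem~\ref{thm:tree}. There are unital embeddings $\Phi_\mu\colon M_{p^\infty}\to B$, for $\mu\in\N^{\N}$, with the following properties. Let $\mu\neq\nu$, and let $k$ be the length of their longest common prefix.
\begin{enumerate}
\item If $a,b\in(M_{p^\infty})_+$ satisfy $a\neq0$ and $d_{\tr}(b)<p^{-k}$, then $\Phi_\mu(a)\not\precsim\Phi_\nu(b)$.
\item The restrictions of $\Phi_\mu$ and $\Phi_\nu$ to any infinite-dimensional \Cs-subalgebra induce different maps on the Cuntz semigroup.
\item If $k=0$, then for all self-adjoint $h\in M_{p^\infty}$ and all $u\in\U(B)$,
\[
\|u\Phi_\mu(h)u^*-\Phi_\nu(h)\|=\max\spec(h)-\min\spec(h).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $f_n=e_{11}^{\otimes n}\in M_p^{\otimes n}\subseteq M_{p^\infty}$, with $f_0=1$. Suppose that a unital embedding $M_p^{\otimes n}\to B$ is given by matrix units $(g_{st})_{s,t}$ with $g_{11}=q_{\mu|n}$. Then the matrix units $g_{s1}\,e^{\mu|(n+1)}_{ij}\,g_{1t}$ extend it to $M_p^{\otimes n}\otimes M_p$. By induction, we obtain a unital embedding $\Phi_\mu$ with $\Phi_\mu(f_n)=q_{\mu|n}$ for all $n\geq0$.

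(i) Choose $n>k$ such that $p^{-n}<d_{\tr}(a)$ and $d_{\tr}(b)<p^{-k}-p^{-n}$. By strict comparison in $M_{p^\infty}$, we have $f_n\precsim a$ and $b\precsim f_k-f_n$. If $\Phi_\mu(a)\precsim\Phi_\nu(b)$, it follows that
\[
q_{\mu|n}\precsim q_{\nu|k}-q_{\nu|n}.
\]
Since $(\mu|n)\wedge(\nu|n)=\nu|k$, this contradicts Theorem~\ref{thm:tree}(ii).

(ii) An infinite-dimensional subalgebra contains $p^k+1$ pairwise orthogonal nonzero positive elements. One of them, say $a$, satisfies $d_{\tr}(a)<p^{-k}$. By (i), $\Phi_\mu(a)\not\precsim\Phi_\nu(a)$.

(iii) The claim is trivial for scalar $h$, so we may assume that $\min\spec(h)=0$ and $\max\spec(h)=1$. The norm in question is at most $1$, as it is the distance between two positive contractions. Suppose that it is smaller than $1$. Then, for sufficiently small $\varepsilon>0$,
\[
\|\Phi_\mu(h)-u^*\Phi_\nu((h-\varepsilon)_+)u\|<1-\varepsilon.
\]
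Hence $\Phi_\mu(a)\precsim\Phi_\nu(b)$ for $a=(h-(1-\varepsilon))_+$ and $b=(h-\varepsilon)_+$. Here $a\neq0$. Also $d_{\tr}(b)<1$, because $b$ is orthogonal to the nonzero element $(\varepsilon-h)_+$. This contradicts (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \cite[Corollary~6.3]{JS99}, we may view $\calZ$ as a unital subalgebra of $M_{p^\infty}$. The restrictions $\Phi_\mu|_{\calZ}$, for $\mu\in\N^{\N}$, satisfy (i) by Theorem~\ref{thm:embeddings}(ii). The restrictions corresponding to the constant sequences satisfy (ii) by Theorem~\ref{thm:embeddings}(iii).
\end{proof}

\section{\Cs-algebras with unique embeddings}\label{sec:unique}

In this section we prove Theorem~\ref{thm:B}. Recall that a Kirchberg algebra is a simple, separable, nuclear, purely infinite \Cs-algebra. We need the following case of Gabe's version of the Kirchberg--Phillips existence and uniqueness theorems.

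\begin{theorem}[{\cite[Theorems A and B]{Gab24}}]\label{thm:Gabe}
Let $A$ be a simple, separable, unital, nuclear \Cs-algebra, and let $D$ be a unital \Cs-algebra.
\begin{enumerate}
\item If $D$ is properly infinite, then every $x\in KK(A,D)$ with $x_*[1_A]=[1_D]$ is induced by a unital embedding.
\item If $A$ or $D$ is a Kirchberg algebra, then two unital embeddings $A\to D$ are asymptotically unitarily equivalent if and only if they have the same $KK$-class.
\end{enumerate}
\end{theorem}

The next lemma is what allows us to avoid the UCT. The device of substituting two given maps into an intertwiner taken from a free product is borrowed from the proof of \cite[Proposition~4.6]{Pag26}.

\begin{lemma}\label{lem:asymptotic}
Let $A$ be a separable unital \Cs-algebra whose canonical embeddings $\iota_0,\iota_1$ into $A\ast_{\C}A$ are approximately unitarily equivalent. Let $D$ be a unital \Cs-algebra with connected unitary group. Then any two unital $\ast$-homomorphisms $\varphi,\psi\colon A\to D$ are asymptotically unitarily equivalent.
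\end{lemma}

\begin{proof}
Let $F$ be a finite subset of the unit ball of $A$, and let $0<\varepsilon<1$. We claim that there are a finite set $G\subseteq A$ and $\eta>0$ with the following property. Every $w\in\U(D)$ with $\max_{g\in G}\|[w,\varphi(g)]\|<\eta$ is joined to $1$ by a path of unitaries that commute with $\varphi(F)$ up to $4\varepsilon$.

Choose a unitary $u\in A\ast_{\C}A$ with $\|u\iota_0(a)u^*-\iota_1(a)\|<\varepsilon$ for $a\in F$. For $w\in\U(D)$, put
\[
u_w=\bigl(\varphi\ast(\Ad w\circ\varphi)\bigr)(u),\qquad r(w)=u_1u_w^*w.
\]
The map $r\colon\U(D)\to\U(D)$ is continuous, and $r(1)=1$. For $a\in F$, both $\|u_w^*w\varphi(a)w^*u_w-\varphi(a)\|$ and $\|u_1\varphi(a)u_1^*-\varphi(a)\|$ are smaller than $\varepsilon$. Hence
\[
\|[r(w),\varphi(a)]\|<2\varepsilon\qquad\text{for all }w\in\U(D),\ a\in F.
\]
Approximating $u$ by a polynomial in finitely many elements of $\iota_0(A)\cup\iota_1(A)$, we find $G$ and $\eta$ such that $\max_{g\in G}\|[w,\varphi(g)]\|<\eta$ implies
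\[
\|r(w)-w\|=\|u_1-u_w\|<\varepsilon.
\]
Given such a $w$, take any unitary path $(w_t)_t$ from $1$ to $w$. Follow the path $(r(w_t))_t$ from $1$ to $r(w)$, and then the short arc from $r(w)$ to $w$, which stays within $\varepsilon$ of $r(w)$. This proves the claim.

Now let $(F_n)_{n\geq1}$ be increasing finite sets with dense union in the unit ball, and put $\varepsilon_n=2^{-n}$. Let $G_n$ and $\eta_n$ be given by the claim. We may assume that $F_n\subseteq G_n\subseteq G_{n+1}$ and $\eta_{n+1}\leq\eta_n\leq\varepsilon_n$. By the universal property of the free product, $\varphi$ and $\psi$ are approximately unitarily equivalent. So there are unitaries $s_n\in D$ with
\[
\|s_n\varphi(g)s_n^*-\psi(g)\|<\eta_n/2\qquad\text{for all }g\in G_n.
\]
The claim applies to $s_n^*s_{n+1}$. Multiplying the resulting path on the left by $s_n$, we get a path from $s_n$ to $s_{n+1}$ that conjugates $\varphi$ to $\psi$ up to $5\varepsilon_n$ on $F_n$. The concatenation of these paths is the required asymptotic unitary equivalence.
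\end{proof}

\begin{proposition}\label{prop:KK}
Let $A$ satisfy condition \textup{(ii)} of Theorem~\ref{thm:B}. Then $A$ is simple and nuclear, and has at most one tracial state. Moreover, either $K_*(A)=0$, or the unit map $\iota\colon\C\to A$ is a $KK$-equivalence.
\end{proposition}

\begin{proof}
The two factor embeddings $A\to A\otimes_{\min}A$ are approximately unitarily equivalent. This forces $A$ to be simple and nuclear; see \cite{ER78} and \cite[Lemma~3.10]{KP00}. For tracial states $\rho,\rho'$ on $A$, composing the two embeddings with $\rho\otimes\rho'$ gives $\rho=\rho'$.

Every separable nuclear \Cs-algebra is $KK$-equivalent to a unital Kirchberg algebra \cite[Proposition~8.4.5]{Ror02}. Let $D$ be a unital Kirchberg algebra that is $KK$-equivalent to the suspension of the mapping cone of $\iota$. After passing to a corner, we may assume that $[1_D]=0$. The Puppe sequence and Bott periodicity \cite[\S19]{Bla98} give $x\in KK(A,D)$ and exact sequences
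\begin{equation}\label{eq:Puppe}
KK_*(E,C)\xrightarrow{\iota\otimes\id}KK_*(E,A\otimes C)\xrightarrow{x\otimes\id}KK_*(E,D\otimes C)\to KK_{*+1}(E,C)\to\cdots
\end{equation}
for all separable nuclear \Cs-algebras $E$ and $C$. In particular, $x_*[1_A]=0=[1_D]$. By Theorem~\ref{thm:Gabe}(i), there are unital embeddings $\varphi,\psi\colon A\to D$ with $KK(\varphi)=x$ and $KK(\psi)=0$.

For unital $C$, the maps $\varphi\otimes\id_C$ and $\psi\otimes\id_C$ are approximately unitarily equivalent, so $x\otimes\id_C$ vanishes on $K$-theory. By \eqref{eq:Puppe}, the map $K_*(C)\to K_*(A\otimes C)$ is surjective. Taking $C=\C$, we see that $K_1(A)=0$ and that $[1_A]$ generates $K_0(A)$. Suppose that $K_0(A)\cong\mathbb Z/n$ with $n\geq2$. Then the K\"unneth formula gives
\[
K_1(A\otimes\calO_{n+1})\cong\Tor(\mathbb Z/n,\mathbb Z/n)\neq0,
\]
although $K_1(\calO_{n+1})=0$. This contradicts surjectivity. Hence either $K_*(A)=0$, or $\iota$ induces an isomorphism on $K$-theory.

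In the second case, \eqref{eq:Puppe} gives $K_*(D)=0$, so $\U(D)$ is connected by \cite[Theorem~1.9]{Cun81}. By Lemma~\ref{lem:asymptotic} and Theorem~\ref{thm:Gabe}(ii), $x=KK(\varphi)=KK(\psi)=0$. Now \eqref{eq:Puppe}, with $E=A$ and $C=\C$, yields $y\in KK(A,\C)$ with $KK(\iota)\circ y=KK(\id_A)$. Then $y\circ KK(\iota)$ is a nonzero idempotent in $KK(\C,\C)=\mathbb Z$. So it equals $1$, and $\iota$ is a $KK$-equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implication (iii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(ii) follows from the universal property of $A\ast_{\C}A$. The implication (iv)$\Rightarrow$(iii) is trivial for $\C$. For $\calO_2$ and $\calO_\infty$ it follows from Theorem~\ref{thm:Gabe}(ii), because $KK(\calO_2,D)=0$ and a class in $KK(\calO_\infty,D)$ is determined by the image of $[1]$. It remains to prove (ii)$\Rightarrow$(iv). Assume (ii), so that Proposition~\ref{prop:KK} applies.

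Suppose first that $A$ has a tracial state. Then $[1_A]\neq0$, so $\iota$ is a $KK$-equivalence, and $A$ satisfies the UCT. Thus $A\otimes\calZ$ is simple, separable, unital, nuclear and $\calZ$-stable, satisfies the UCT, has a unique tracial state, and has $(K_0,[1],K_1)\cong(\mathbb Z,1,0)$. The classification theorem (see \cite{CGSTW23} or \cite[Theorem~2]{STW25}) gives $A\otimes\calZ\cong\calZ$. Hence $A$ embeds unitally into $\calZ$, and so into $M_{p^\infty}$. By Theorem~\ref{thm:embeddings}(iii) and our assumption, every self-adjoint element of $A$ is scalar. Therefore $A\cong\C$.

Suppose now that $A$ has no tracial state. Since $A$ is exact, it is not stably finite \cite{BH82,Haa14}. Since it is simple, $M_k(A)$ is properly infinite for some $k$. Put $\calO=\calO_2$ if $K_*(A)=0$, and $\calO=\calO_\infty$ if $\iota$ is a $KK$-equivalence. In both cases, Theorem~\ref{thm:Gabe}(i) provides unital embeddings
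\[
j\colon A\to\calO,\qquad j'\colon\calO\to M_k(A).
\]
By assumption, $j'\circ j$ is approximately unitarily equivalent to $a\mapsto a\otimes1_k$. For nonzero $a\in A_+$ we have $1\precsim j(a)$ in $\calO$, and hence $1_A\otimes1_k\precsim a\otimes1_k$.

Let $b\in A_+$ be nonzero. As $A$ is simple and non-elementary, Glimm's halving lemma gives a nonzero $a\in A_+$ with $a\otimes1_k\precsim b$. It follows that $1_A\precsim b$. Thus $A$ is purely infinite, and we may take $k=1$ above. Then $j'\circ j$ is approximately unitarily equivalent to $\id_A$ by assumption, and $j\circ j'$ is approximately unitarily equivalent to $\id_{\calO}$ by the implication (iv)$\Rightarrow$(iii). Elliott's intertwining argument \cite[Corollary~2.3.4]{Ror02} gives $A\cong\calO$.
\end{proof}

\end{document}
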